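# Extended states in weakly coupled planes and chains: lower bounds on the critical disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional Anderson model with box-distributed disorder $W$ and a weak hopping $t$ between planes or between chains. Numerical data for its critical disorder have been described by $W_c\propto t^\beta$, with $\beta\approx0.25$ for planes and $\beta\approx0.6$ for chains. We prove that neither law survives as $t\to0$. For an absolute constant $b$ and all small $t$, the infinite system has absolutely continuous spectrum whenever $W\le(\ln 1/t)^{-b}$ for planes, and whenever $W\le\sqrt t\,(\ln 1/t)^{-b}$ for chains. The asymptotic exponent is therefore $0$ for planes and at most $1/2$ for chains.

## I. Introduction

Strong disorder localizes all states of the Anderson model [1,2]. When the hopping in one or two directions of the cubic lattice is reduced to a small value $t$, less disorder should be needed. How much less has long been disputed.

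From energy-level statistics, Milde, Römer and Schreiber [3] obtained $W_c=16.5\,t^\beta$, with $\beta\approx0.25$ for coupled planes and $\beta\approx0.6$ for coupled chains. Transfer-matrix data and a self-consistent theory gave $1/4$ and $1/2$ [4], and multifractal analysis also gave power laws [5]. Other approximate theories predict $W_c\sim|\ln t|^{-1/2}$ for planes [6].

Extended states on $\mathbb Z^3$ were established only recently. A preprint of OpenAI [7] treats isotropic hopping, energies near the band edge, and disorder below an unspecified threshold. Yang and Yin [8] prove delocalization and GOE statistics on finite isotropic tori. They also describe work of Barez and Long on the whole band for Gaussian disorder. None of these results says how the threshold depends on the anisotropy.

Here we prove delocalization with estimates that are uniform in $t$. They hold through the whole range of scales on which the system looks one- or two-dimensional.

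The architecture of the proof comes from Ref. [7]. We take from it the trade of artificial damping for digits of the potential, the Laplacian given by the Ward identity and its inverse, the fourth moments of rows (see also Ref. [9]), and the reset of the self-energy. Trials on tiles with later repair, the distance that ignores undamped sites, and the final rank argument also originate there. The derivation of Eq. (17) follows the account in Ref. [8]. We use no theorem of these papers.

The anisotropy enters through the initial estimates and the reference energy. Three devices keep the argument short: an exact variational formula for a whole sweep, a scalar criterion for stability, and a repair that treats one site at a time.

Section II states the result. Section III sets up an induction, which is started in Sec. IV and carried out in Secs. V and VI. Section VII draws the spectral conclusion, and Sec. VIII is a summary.

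## II. The anisotropic model and the result

On $\ell^2(\mathbb Z^3)$ let $H=H_0+V$, where
$$(H_0\psi)(x)=\sum_{j=1}^3t_j\,[\psi(x+\mathbf e_j)+\psi(x-\mathbf e_j)].\tag{1}$$
The $V_x$ are independent and uniform on $[-W/2,W/2]$. We take $(t_1,t_2,t_3)=(1,1,t)$ for *planes* and $(1,t,t)$ for *chains*. In the notation of Ref. [3], $t=1-\gamma$.

**Theorem.** *There is an absolute constant $b$ with the following property. For every compact interval $J\subset(0,2)$ there is $t_0>0$ such that, if $0<t\le t_0$ and*
$$0<W\le(\ln 1/t)^{-b}\ \ \text{(planes)},\qquad 0<W\le\sqrt t\,(\ln 1/t)^{-b}\ \ \text{(chains)},\tag{2}$$
*then almost surely $J$ is contained in the absolutely continuous spectrum of $H$.*

Let $W_c(t)$ be the least disorder above which all states are localized. It is bounded above uniformly in $t\le1$ [2]. Hence
$$\lim_{t\to0}\frac{\ln W_c}{\ln t}=0\ \ \text{(planes)},\qquad\limsup_{t\to0}\frac{\ln W_c}{\ln t}\le\frac12\ \ \text{(chains)}.$$

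## III. The damped Green's function

### A. Scales

Fix $E\in J$. The constants $c,C$ depend only on $J$. We choose a large integer $K$, on which they do not depend, and then a small $t_0$. Put
$$\lambda^2=W^2/12,\qquad\ell=\lceil\ln(1/tW)\rceil,\qquad g=W^2\ln(1/t)\ \text{(planes)},\qquad g=W^2/t\ \text{(chains)}.$$
We take $b=10^4+1$. Treating $W\ge t$ and $W<t$ separately, one sees from (2) that $g\ell^{20000}\to0$ as $t\to0$, uniformly in $W$.

Let $n_0=0$ and $n_i=K^i\ell$ for $i\ge1$. Fix $m=2n_{i_*}$ with $i_*$ large, and set $\eta=\lambda^24^{-m}$. Let $s_n=\lambda^24^{-n}+\eta$ for $0\le n\le m$, and $s_{m+1}=\eta$. Define
$$\kappa_n=\min\Big\{g^{1/20},\Big(\frac{s_n}{s_0t^4}\Big)^{1/8}\Big\},\quad\delta_n=\kappa_n^{1/20},\quad L_n=K^4(n+\ell),\quad R_n=32^n\lceil\lambda^{-4}\rceil .$$
Then $\kappa_n\le e^{-n/20}$ for $n\ge20\ell$. For small $t_0$,
$$\tfrac14\le s_{n+1}/s_n\le\tfrac12,\qquad\kappa_{n+1}\ge0.84\,\kappa_n,\qquad s_n\le\kappa_n^8,\qquad L_n\le\kappa_n^{-1/1000}.\tag{3}$$
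In particular $\varepsilon_n=\sum_{j\le n}\delta_j\le\sum_jL_j^{-50}$ is as small as we wish. The index $n$ is dropped within a stage.

The *tiles* of stage $n$ are boxes with sides $R_n\lceil t_j/t\rceil$. They form nested partitions. The block of $5^3$ tiles centered on a tile $Q$ is denoted by $Q^+$. The numbers $|Q^+|$, $1/s$ and $1/t$ are at most $e^{C(n+\ell)}$.

We work on a torus $\Lambda$ that is a dilate of the largest tile. It is taken sufficiently large at fixed $m$. Distances are in the maximum norm.

### B. States and inductive bounds

A *state* consists of a real potential $a$, a set $A\subset\Lambda$ of *active* sites, and a self-energy $\Sigma_x$. We require $\Gamma_x=\operatorname{Im}\Sigma_x>0$ on $A$, and $\Sigma_x=0$ on the other, *closed*, sites. An edge is active if both its ends are. Write
$$G=(H_0+a-E-\Sigma)^{-1},\qquad F_{xy}=|G_{xy}|^2,\qquad q_x=\operatorname{Im}G_{xx},\qquad\mu_x=\Gamma_xq_x .$$
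Sums over sites run over $A$ unless stated otherwise. The symbol $G_x$ denotes a row restricted to $A$, and $|u|_p^p=s\sum_x|u_x|^p$. Unweighted norms are written $\|\cdot\|$ and $\|\cdot\|_1$.

The matrix $G$ is symmetric and obeys the Ward identity
$$\operatorname{Im}G=G\Gamma G^*,\qquad\text{so that}\qquad\sum_y\Gamma_yF_{xy}=q_x,\qquad\|\Gamma^{1/2}G\Gamma^{1/2}\|\le1.\tag{4}$$
For real $f$ on $A$ and $h$ on $\Lambda$ define
$$D(f)=\tfrac12\sum_{x,y}\Gamma_x\Gamma_yF_{xy}(f_x-f_y)^2=\sum_x\mu_xf_x^2-\sum_{x,y}\Gamma_x\Gamma_yF_{xy}f_xf_y,\tag{5}$$
$$\mathcal E(h)=\lambda^{-2}\sum_jt_j^2\sum_{x\in\Lambda}(h_{x+\mathbf e_j}-h_x)^2,\qquad U(f)=\min_h\big[|f-h|_2^2+\mathcal E(h)\big].$$

A *charge* is a real vector $\rho$ with zero sum. The dual of $D$ is $X(\rho)=\sup_f[2\langle\rho,f\rangle-D(f)]$. Let $B$ be the dual of $\mathcal E$. The dual of $U$ is then $U^*(\rho)=\|\rho\|^2/s+B(\rho)$. In Sec. IV we construct a fixed quadratic form $N$ such that, at every stage,
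$$B(\rho)\le N(\rho)\le B(\rho)+\|\rho\|^2/s_0,\qquad N(\rho)\le C\kappa\|\rho\|^2/s+C\kappa^2\|\rho\|_1^2.\tag{6}$$

Let $m_*=\langle0|(H_0-E-i0)^{-1}|0\rangle$ on $\mathbb Z^3$. At the start of stage $n$ we require the following, for all $x\in A$.

- **(H1)** $|G_{xx}-m_*|\le\varepsilon_n$, and the *lag* $|G_{xx}-\Sigma_x/s|$ is at most $\kappa^{1/2}$.
- **(H2)** $|G_x|_4^4\le\kappa$.
- **(H3)** $|\sum_y\Gamma_yG_{xy}^2|\le\varepsilon_nq_x$.
- **(H4)** $X(\rho)\le(1+\delta)\sum_y\rho_y^2/\mu_y+C_0e^{\varepsilon_n}N(\rho)$ and $D(h)\le C_0e^{\varepsilon_n}\mathcal E(h)$.
- **(H5)** Every self-avoiding path whose ends are at distance at least $R$ has at least $s^{-2}$ active edges.

Within a stage we maintain the *rough bounds*. These are $\Gamma_x\asymp s$, $q_x\asymp1$, $|G_{xx}|\le C$, $|G_x|_4^4\le2\kappa$, and (H5) with $s^{-2}/2$. They imply
$$|G_x|_2\asymp1,\qquad\|G_{AA}\|\le C/s.\tag{7}$$
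They also show that (H4), even with $2\delta$ and $2C_0$, implies $D\asymp U$. Indeed $X\le CU^*$ gives the lower bound, and $D(f)\le2D(f-h)+2D(h)$ gives the upper bound.

### C. The procedure

Write $V_x=W\sum_{i\ge1}\pm2^{-i-1}$ with independent fair signs, called digits. After $n$ digits the remainder has variance $\lambda^24^{-n}$. Stage $n$, for $0\le n\le m$, has up to three parts.

1. If $n\in\{n_1,\dots,n_{i_*}\}$, there is a *repair* (Sec. VI A).
2. A *sweep* adds the next digit to $a_x$ at each active site and lowers the damping. For $n=m$ it adds all remaining digits.
3. A *reset* adjusts $\Sigma$.

Repair and sweep visit the tiles in a fixed order and make a random *trial* on each. A failed trial is undone. All active sites in that tile and its 26 neighbors are then declared *defects*, and their unused digits are replaced by new independent ones. A failed sweep trial is repeated until it succeeds. A failed repair is not repeated.

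The history consists of everything revealed so far, together with the true $V_y$ at all defects. Given the history, the digits still to be used are independent and fair. At the end, $a_x=V_x$ except at defects.

**Proposition.** *The procedure carries* (H1)–(H5) *from each stage to the next and keeps $|A|\ge|\Lambda|/2$. Given the history, each trial of stage $n$ fails with probability at most $e^{-L_n}$.*

### D. Locality and concentration

**Lemma 1.** *Under the rough bounds, for $x\in A$ and any $y\in\Lambda$,*
$$\Gamma_xF_{xy}\le2q_y\exp\big(-c\lfloor|x-y|/R\rfloor/s\big).\tag{8}$$
*Moreover $q_y>0$.*

*Proof.* Let $\psi=G_{\cdot y}$. Let $d(x)$ be the least number of active edges on a path from $y$ to $x$. Cutting paths into pieces gives $d(x)\ge\lfloor|x-y|/R\rfloor s^{-2}/2$. Put $\Phi_j=\sum_{d(x)\ge j}\Gamma_x|\psi_x|^2$, so that $\Phi_0=q_y$.

For $j\ge1$, multiply the equation for $\psi$ by $\bar\psi$, sum over all sites with $d\ge j$, and take the imaginary part. Only active edges leave this set, so $\Phi_{j+1}\le\Phi_j\le Cs^{-1}(\Phi_{j-1}-\Phi_{j+1})$. Iteration gives (8).

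Suppose $q_y=0$, so that $\psi$ vanishes on $A$. Take $x$ with $\psi_x\ne0$, and the direction $\pm\mathbf e_1$ that leads away from $y$. The equation at $x\pm\mathbf e_1$ yields a site farther in that direction where $\psi\neq0$. It is joined to $x$ by one or two inactive edges. Repeating this produces a long path without active edges, a contradiction. ∎

Every update in a sweep or repair changes $G$ by a rank-one term built from one column $G_k$. Consider the terms that involve a site at distance at least $R$ from $k$, summed over a stage. By (8) they change each row quantity by at most $e^{-c/s}$. They produce edge weights at most $e^{-c(1+|x-y|/R)/s}$. Prefactors $e^{C(n+\ell)}$ are absorbed here, because $1/s\ge L^{8000}$.

Such weights define a form bounded by $e^{-c/s}U$. To see this, write $f=(f-h)+h$ and sum the differences of $h$ along lattice paths. We call these terms *negligible*.

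**Lemma 2.**

(a) *Let quadratic forms $M_Q(f,\alpha)$ depend only on values in $Q^+$, and be unchanged when a constant is added to $f$. If $|M_Q|\le\epsilon\,[U(f)+|\alpha|_2^2]$ for each $Q$, then $\sum_Q|M_Q|\le C\epsilon\,[U(f)+|\alpha|_2^2]$.*

(b) *Let $\omega^Q\ge0$ be symmetric weights on $Q^+\times Q^+$, with row sums at most $Cs$ and total at most $1/\kappa$. Then $\sum_Q\sum_{x,y}\omega^Q_{xy}(h_x-h_y)^2\le C\kappa\,\mathcal E(h)$.*

*Proof.* (a) Let $h$ attain $U(f)$. Let $\chi$ equal $1$ on $Q^+$ and fall linearly to $0$ across the next layer of tiles. Let $\bar h$ be the mean of $h$ on this larger block. The sides of the block are proportional to the $t_j$, up to a factor 2. The Poincaré inequality therefore bounds $\mathcal E(\chi(h-\bar h))$ by $C$ times the part of $\mathcal E(h)$ in the block. Apply the hypothesis to $(f-h)1_{Q^+}+\chi(h-\bar h)$ and $\alpha1_{Q^+}$, and sum over $Q$.

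(b) Let $\omega_x$ be the row sums for one tile, and $\bar h$ the $\omega$-mean of $h$. Put $\rho=\omega(h-\bar h)$ and $S=\sum\omega_x(h_x-\bar h)^2=\langle\rho,h\rangle$. By (6), $B(\rho)\le C\kappa S$. Since $S^2\le B(\rho)\mathcal E(h)$, we get $S\le C\kappa\mathcal E(h)$. The tile's form is at most $4S$. Sum over tiles as in (a). ∎

We use the martingale inequalities of Pinelis and Tropp [10]. Suppose a martingale starting at zero has increments of norm at most $\epsilon$ and total conditional variance at most $\mathcal V$. Then its norm ever exceeds $r$ with probability at most $2d\exp[-r^2/(2\mathcal V+2\epsilon r/3)]$. Here $d=1$ for values in a Hilbert space, and $d$ is the dimension for symmetric matrices with the operator norm. Hence
$$\mathcal V\le L\epsilon^2,\quad d\le e^L\quad\Longrightarrow\quad\mathbb P(\text{the norm ever exceeds }CL\epsilon)\le e^{-3L}.\tag{9}$$

## IV. The initial state

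Take $A=\Lambda$, $a=0$ and $\Sigma=sm_*$, where $s=s_0$ and $\kappa=g^{1/20}$. Put $z=E+sm_*$. Then $G$ is the periodization of the kernel $M_x$ of $(H_0-z)^{-1}$ on $\mathbb Z^3$. Since $M$ decays exponentially and $\Lambda$ is large, it suffices to estimate $M$.

The dispersion is $e(p)=2\cos p_1+e_\perp$, with $e_\perp=2t_2\cos p_2+2t\cos p_3$. As $t\to0$ its critical values tend to $\pm2$ for chains and to $0,\pm4$ for planes. Near $J$ the density of states is thus smooth and bounded below, uniformly in $t$. Consequently
$$\operatorname{Im}m_*\asymp1,\qquad|m_*|\le C,\qquad M_0=m_*+O(s),\qquad\sum_xM_x^2=dM_0/dz=O(1).$$
This gives (H1) and (H3), and (H5) is trivial.

The Fourier transform of $M$ in $x_2,x_3$ is
$$\frac{\zeta^{|x_1|}}{\zeta-\zeta^{-1}},\qquad\zeta+\zeta^{-1}=z-e_\perp,\quad|\zeta|<1,\quad\operatorname{Im}\zeta<0.\tag{10}$$

### A. Fourth moment

We have $|\zeta-\zeta^{-1}|^2=|(z-e_\perp)^2-4|$. At real $z$ near $J$, the zeros in $p_2$ are simple for planes and absent for chains. Hence $\sum_{x_2,x_3}|M_x|^2\le C\ell$ for every $x_1$.

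For real $E'$ near $J$, the kernel of $\delta(H_0-E')$ is an integral over $p_2,p_3$. It has amplitude $1/\sin p_1$ and phase $\pm x_1p_1+x_2p_2+x_3p_3$. Here $\cos p_1=e_0-t_2\cos p_2$, and $e_0=E'/2-t\cos p_3$ stays in a compact subset of $(0,1)$. Differentiating twice gives
$$\frac{\partial^2p_1}{\partial p_2^2}=-\frac{t_2\,P(\cos p_2)}{\sin^3p_1},\qquad P(u)=e_0t_2(1+u^2)+(1-t_2^2-e_0^2)u .$$
For planes $P\ge3e_0/4$ on $[-1,1]$. For chains $P$ has there one simple zero, close to $0$.

The set where $\sin p_1<\epsilon$ or $|P|<\epsilon$ contributes $O(\epsilon)$. The rest is a bounded number of intervals in $p_2$, on which van der Corput's lemma gives $C\epsilon^{-3/2}(t_2|x_1|)^{-1/2}$. So the kernel is at most $C(1+t_2|x_1|)^{-1/5}$.

Integrate against $(E'-z)^{-1}$ with a smooth cutoff around $J$. The remainder is a smooth function of $H_0$, whose kernel decays rapidly. Thus $|M_x|\le C\ell(1+t_2|x_1|)^{-1/5}$. Splitting the sum at $|x_1|=(st_2)^{-1/2}$ and using $|M|_2\le C$, we find
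$$|M|_4^4\le C\ell^3(s/t_2)^{1/5}\le C\ell^3g^{1/5}\le\kappa^3.\tag{11}$$
This is stronger than (H2).

### B. Conductances

Let $\hat D(\xi)$ and $\hat{\mathcal E}(\xi)\asymp s^{-1}\sum t_j^2\xi_j^2$ be the symbols of $D$ and $\mathcal E$ on $[-\pi,\pi]^3$. We claim that
$$c\min(s,\hat{\mathcal E})\le\hat D\le C\hat{\mathcal E}.\tag{12}$$
We have $\hat D=\frac12\Gamma^2\sum_x|M_x-e^{i\xi\cdot x}M_x|^2$. Parseval's identity and $|e(p+\xi)-e(p)|\le2\sum t_j|\xi_j|$ give the upper bound.

For the lower bound use (10) on the set where $|E-e_\perp|\le2-c$. This set has measure at least $c$. On it, $1-|\zeta|^2\asymp s$ and $\operatorname{Im}\zeta\le-c$. Primes will denote values at the shifted transverse momentum.

For $|\omega|<1$, the squared distance of the sequence $(\zeta^j)_{j\ge0}$ from the multiples of $(\omega^j)_{j\ge0}$ is
$$\frac{|\zeta-\omega|^2}{(1-|\zeta|^2)\,|1-\bar\zeta\omega|^2}\ge\frac cs\min\Big(1,\frac{|\zeta-\omega|^2}{s^2}\Big).$$
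Applying this to both half-lines in $x_1$ gives $\hat D\ge cs\int\min(1,d^2/s^2)\,dp_2\,dp_3$, where $d=\max_\pm|\zeta-\zeta'e^{\pm i\xi_1}|$.

If $d$ is small, then $|\sin\xi_1|\le Cd$. Moreover $\xi_1$ is not near $\pm\pi$, because $\operatorname{Im}\zeta'<0$. Hence in all cases $d\ge c(|\xi_1|+|e_\perp'-e_\perp|)$. Finally,
$$|e_\perp'-e_\perp|=4\Big|\sum_{j=2,3}t_j\sin(\xi_j/2)\sin(p_j+\xi_j/2)\Big|\ge\epsilon\sum_{j=2,3}t_j|\xi_j|$$
outside a set of measure $C\sqrt\epsilon$. A small fixed $\epsilon$ proves (12).

On the torus write $\hat D=\mu(1-\varphi)$. By (11) and Parseval's identity, the momenta with $\varphi>\delta_0/2$ form a fraction at most $Cs_0\kappa_0^{2.9}$. Define
$$N(\rho)=B(\rho)+\frac1{s_0|\Lambda|}\sum_{\varphi(\xi)>\delta_0/2}|\hat\rho(\xi)|^2 .$$
At the other momenta $1/\hat D\le(1+\delta_0)/\mu$. So (12) gives (H4) and fixes $C_0$.

It remains to prove the last inequality in (6) at every stage. Direct integration gives $\int d\xi/\hat{\mathcal E}\le Cg$ in both geometries. If $\kappa_n=\kappa_0$, it follows that $N\le C(g+\kappa_0^{2.9})\|\rho\|_1^2$.

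Otherwise $s=s_0t^4\kappa^8$, and the second term of $N$ is at most $\kappa\|\rho\|^2/s$. So is the part of $B$ with $\hat{\mathcal E}\ge s/\kappa$. The rest of $B$ is at most $C\lambda^3(s/\kappa)^{1/2}t^{-2}\|\rho\|_1^2\le C\kappa^2\|\rho\|_1^2$.

## V. Lowering the damping

We write $s'=s_{n+1}$. To allow for a preceding repair, we assume only (H′). This is (H1)–(H5) with lag at most $\kappa^{0.47}$, with $1.01\kappa$ in (H2), with $1.01\delta$ in (H4), with $s^{-2}/2$ in (H5), and with $\varepsilon_n+\kappa^{0.1}$ in place of $\varepsilon_n$.

### A. One site

Add to $a_k$ the centered increment $v$. It has variance $s-s'$, and $|v|\le C\sqrt s$. Subtract a complex number $u$ from $\Sigma_k$. Then
$$G'=G-w\,G_{\cdot k}G_{k\cdot},\qquad w=\frac{v+u}{1+(v+u)G_{kk}}.\tag{13}$$
Before revealing $v$, choose $u$ so that $\mathbb Ew=0$. This is the coherent-potential condition [11]. The map $u\mapsto u-\mathbb Ew$ is a contraction on $|u|\le Cs$. So $u$ exists, and $u=(s-s')G_{kk}+O(s^{3/2})$. In particular $|w|\le C\sqrt s$, and $G$ is an exact martingale.

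Put $\nu=\operatorname{Im}u$ and $\tau=\mathbb E|w|^2$, and let $\Gamma'$ be the new damping. Averaging the identity $\operatorname{Im}w=\nu|1-wG_{kk}|^2-q_k|w|^2$ gives
$$\tau=\frac{\nu}{q_k-\nu F_{kk}}=\frac\nu{\sum_y\Gamma'_yF_{ky}}.$$
Since $\mathbb EF'_{xy}=F_{xy}+\tau F_{xk}F_{ky}$, the star–mesh formula yields
$$\mathbb ED'(f)=\min_{f_*}\Big[\tfrac12\sum_{x,y}\Gamma'_x\Gamma'_yF_{xy}(f_x-f_y)^2+\nu\sum_y\Gamma'_yF_{ky}(f_*-f_y)^2\Big].$$
Substitute $\alpha=\nu(f_*-f_k)/\Gamma_k$ and use the second form of (5). This gives
$$\mathbb ED'(f)=\min_\alpha\big[D(f+\alpha1_k)+d_k\alpha^2\big],\qquad\frac1{d_k}=\frac1{\Gamma_k'q_k}-\frac1{\Gamma_kq_k}\asymp\frac1s.\tag{14}$$

Number the steps of the sweep by $j$. Let $T_j$ be the set of sites untreated after step $j$. Let $Z_j$ be $D_j$ minus its mean over the increment $v$ of that step. Iterating (14) gives an identity valid for every realization:
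$$D_j(f)=\min_\alpha\Big[D_0(f+\alpha)+\sum_kd_k\alpha_k^2+\sum_{i\le j}Z_i(f+1_{T_i}\alpha)\Big].\tag{15}$$
The minimum is over $\alpha$ supported on the treated sites. As a quadratic form in unrestricted $(f,\alpha)$, the last sum is a martingale.

### B. The sweep

Let $\Gamma^0,\mu^0$ be the values at the start of the sweep. Put $P_x=\sum_y\Gamma_y^0F_{xy}$ and $\Omega_x=\sum_y\Gamma^0_yG_{xy}^2$.

The trial on $Q$ treats its active sites in uniformly random order. It fails as soon as one of the following bounds on its own accumulated effect is violated. In (i)–(iii), $x$ ranges over $A\cap Q^+$.

- (i) The change of $G_{xx}$ is at most $\kappa^{0.49}$.
- (ii) The change of $|G_x|_4^4$ is at most $\kappa^{1.02}$.
- (iii) The martingale parts of $P_x$ and $\Omega_x$ are at most $\kappa^{0.24}$.
- (iv) With only the edges inside $Q^+$ kept, $|\sum_iZ_i(f+1_{T_i}\alpha)|\le\kappa^{0.24}[U(f)+|\alpha|_2^2]$ for all $f,\alpha$.

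*Consequences of (i)–(iv).* Suppose the bounds hold up to the present step. Each $x$ lies in 125 blocks $Q^+$, and the other tiles contribute negligibly. So the rough bounds persist. At treated sites, $\Sigma_k/s'=G_{kk}+O(\kappa^{0.47})$.

The first two terms in (15) dominate $c[U(f)+|\alpha|_2^2]$. By Lemma 2(a), the last term changes them by a factor $1+O(\kappa^{0.24})$. Taking $\alpha=0$ gives $D\le(1+C\kappa^{0.24})D_0$. Taking duals gives $X\le(1+C\kappa^{0.24})(X_0+\sum\rho_k^2/d_k)$. By (14) and (i),
$$X(\rho)\le(1+C\kappa^{0.24})\Big[\sum\frac{\rho_x^2}{\mu_x}+1.01\,\delta\sum\frac{\rho_x^2}{\mu^0_x}+C_0e^{\varepsilon_n+\kappa^{0.1}}N(\rho)\Big].\tag{16}$$
Thus (H4) persists with $2\delta$ and $2C_0$, and $D\asymp U$.

Fix $x$, and put $\rho_k=\Gamma_kF_{xk}$ and $f=\rho/\mu$. Then $\|\rho\|_1\le C$ and $\|\rho\|^2\le Cs\kappa$. By (5),
$$2\langle\rho,f\rangle-D(f)=\sum_k\rho_k^2/\mu_k+\sum_{y,k}\Gamma_y\Gamma_kF_{yk}f_yf_k .$$
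Subtracting from $\rho$ its mean on $A$ makes it a charge, at a cost $O(1/s|\Lambda|)$. Now apply (16) and (6). The leading diagonal terms cancel, and we obtain
$$\Pi_x:=s^2\sum_{y,k}F_{xy}F_{yk}F_{kx}\le C\delta\kappa.\tag{17}$$

At a step at $k$, the drifts of $P_x$ and $\Omega_x$ are $\tau F_{xk}P_k$ and $(\mathbb Ew^2)G_{xk}^2\Omega_k$. Here $|\mathbb Ew^2|\le\tau$. The quantities $(\varepsilon_n+2\kappa^{0.1})P_x-|\Omega_x|$ start above $c\kappa^{0.1}$. While all of them are nonnegative, the drifts cannot lower them. By (iii) they stay nonnegative.

At the end of the sweep, $\Gamma=(s'/s)\Gamma^0[1+O(\kappa^{0.47})]$ with $s'/s\le\frac12$. With the weight $s'$, therefore, (H2) holds with $0.52\kappa$ and (H4) with $0.52\delta$. The number $\varepsilon_n$ has grown by at most $3\kappa^{0.1}$. The lag is at most $C\kappa^{0.47}$.

*Probability of failure.* Let $\xi_k$ be the martingale increment that would result if $k$ were treated next. Suppose $\sum_k|\xi_k|^2\le\epsilon^2$ for all values of the increments $v$, as an operator inequality in case (iv). When $r$ sites remain, the conditional variance is then at most $\epsilon^2/r$. Since $\sum_{r\le|Q|}1/r\le L$, Eq. (9) applies to the martingale stopped at the first violation. We now bound $\epsilon^2$ in the four cases.

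(i) Here $\xi_k=-wG_{xk}^2$, so $\epsilon^2=C\kappa$.

(ii) The term linear in $w$ is $-4\operatorname{Re}(wG_{xk}\,s\sum_yF_{xy}\bar G_{xy}G_{yk})$. By Cauchy–Schwarz and (17), $\epsilon^2=C\kappa\Pi_x\le C\delta\kappa^2$. The remainder is at most
$$Cs^2F_{xk}\sum_yF_{xy}F_{yk}+Cs^2F_{xk}^2\kappa .$$
Its sum over $k$ is at most $C\delta\kappa$. So its total drift, and by (9) its fluctuation, are at most $CL\delta\kappa$.

(iii) The term linear in $w$ is bounded by $2|wG_{xk}S_{xk}|$, with $S=\bar G\Gamma^0G$ or $S=G\Gamma^0G$. By (7), $|S_{xk}|\le C$ and $|S_x|_2\le C$. Hence $\sum_k|\xi_k|^2\le C|G_x|_4^2|S_x|_4^2\le C\sqrt\kappa$. The quadratic terms add at most $Cs\kappa$.

(iv) Fix $f$ and put $\mathcal D_x=s\sum_yF_{xy}(f_x-f_y)^2$. Then $s\sum_x\mathcal D_x\asymp D(f)\le CU(f)$. For a step at $k$, the form $Z$ maps $f$ to the charge $\rho'+\rho''$, where
$$\rho'_x=-2\Gamma'_x\operatorname{Re}(wG_{xk}S_{xk}),\qquad S_{xk}=\sum_y\Gamma'_y\bar G_{xy}(f_x-f_y)G_{yk},$$
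$$\rho''_x=(|w|^2-\tau)\,\Gamma'_xF_{xk}\sum_y\Gamma'_yF_{ky}(f_x-f_y).$$

By (7), $|S_{xk}|^2\le C\mathcal D_x$ and $|S_x|_2^2\le C\mathcal D_x$. The dependence of $\Gamma'$ on $k$ adds only $O(s|G_{xk}||f_x-f_k|)$ to $S_{xk}$, which respects both bounds. It follows that $s\sum_kF_{xk}|S_{xk}|^2\le C\sqrt\kappa\,\mathcal D_x$, and so
$$\sum_k\|\rho'\|^2/s\le C\sqrt\kappa\,U(f).$$
Writing $f_x-f_y=(f_x-f_k)-(f_y-f_k)$ and using (7) again gives $\|\rho'\|_1^2\le Cs\mathcal D_k$.

Next, $|\rho_x''|\le Cs^2F_{xk}(|f_x-f_k|+\mathcal D_k^{1/2})$ and $F_{xk}\le(2\kappa/s)^{1/2}$. Hence $\|\rho''\|_1^2\le Cs^2\mathcal D_k$ and $\|\rho''\|^2/s\le Cs\sqrt{s\kappa}\,\mathcal D_k$. With (6) we conclude that
$$\sum_kU^*(\rho'+\rho'')\le C\sqrt\kappa\,U(f).\tag{18}$$

Give the pairs $(f,\alpha)$, with $f$ taken modulo constants, the squared norm $U(f)+|\alpha|_2^2$. The map $(f,\alpha)\mapsto f+1_{T_i}\alpha$ has norm at most $\sqrt2$. Also $1_{T_i}\alpha=1_{T_{i-1}}\alpha-\alpha_k1_k$. Apply (18) to $f+1_{T_{i-1}}\alpha$, and apply its single term $k$ to $\alpha_k1_k$. This gives $\epsilon^2=C\sqrt\kappa$. Dropping the edges outside $Q^+$ has a negligible effect and leaves matrices of dimension at most $2|Q^+|$.

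By (3), the deviations allowed by (9) are below the thresholds in all four cases. Fewer than $e^L$ martingales are involved. The trial therefore fails with probability at most $e^{-L}$.

### C. The reset

Let $l_x=G_{xx}-\Sigma_x/s'$, and let $\mathcal K_{xy}=s'G_{xy}^2$ on $A$. By (4), $\sum_y|\mathcal K_{xy}|\Gamma_y\le(1+C\kappa^{0.47})\Gamma_x$. The Schur test gives $\|\mathcal K\|\le1+C\kappa^{0.47}$.

The Hermitian part of $\mathcal K$ has entries $s'(\operatorname{Re}G_{xy})^2-s'(\operatorname{Im}G_{xy})^2$. The subtracted matrix is positive semidefinite by the Schur product theorem. The first matrix has norm at most $0.6$ by the Schur test, since (H3) gives
$$\sum_y\Gamma_y(\operatorname{Re}G_{xy})^2=\tfrac12\Big(q_x+\operatorname{Re}\sum_y\Gamma_yG_{xy}^2\Big)\le0.55\,q_x .$$
Hence $Y=(1+\mathcal K)/2$ satisfies $\|Y\|\le0.95$.

For $j\le L$ we also have $\|Y^j\|_{\infty\to\infty}\le C$. Steps longer than $R$ are negligible, so
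$$\|Y^L\|_{\infty\to\infty}\le(2LR+1)^{3/2}\,0.95^L+e^{-c/s}\le\kappa .$$
Set $r=\frac12\sum_{j<L}Y^jl$. Then $\|r\|_\infty\le\kappa^{0.46}$ and $(1-\mathcal K)r=l-Y^Ll$.

Replace $\Sigma$ by $\Sigma+s'r$, so that $G'=G+Gs'rG'$. By (7), entries and rows (in $|\cdot|_2$) change by $O(\kappa^{0.46})$, and hence so do rows in $|\cdot|_4$. The new value of $l$ is $Y^Ll+O(\|r\|_\infty^2)=O(\kappa^{0.92})$.

On $A$ we have $D(f)=\frac12\|\Gamma^{1/2}[f,G]\Gamma^{1/2}\|_{\rm HS}^2$ and
$$[f,G']=(1-Gs'r)^{-1}[f,G]\,(1+s'rG').$$
So $D$ and $\mu$ change by factors $1+O(\kappa^{0.46})$. In view of (3), (H1)–(H4) now hold at stage $n+1$.

A path spanning a distance $32R$ contains 32 edge-disjoint pieces spanning $R$. It thus has at least $16s^{-2}\ge s'^{-2}$ active edges, which is (H5).

## VI. Rare regions

### A. Repair

To *close* an active site $k$, add all its remaining digits to $a_k$ and set $\Sigma_k=0$. This is (13) with $u=\Sigma_k$ and with variance $s-\eta$. Since $n\le m/2$ and $m$ is large, $\eta\le s\kappa$. As long as the lag is at most $\kappa^{0.47}$,
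$$|w|\le C\sqrt s,\qquad|\operatorname{Im}w|\le Cs,\qquad|\mathbb Ew|\le Cs\kappa^{0.47}.\tag{19}$$

To *correct* a closed defect $y$, replace $a_y$ by $V_y$. The site is then no longer a defect. This is (13) with $u=0$, so $|w|\le1/q_y$. Put $\theta=\kappa^{1/2}$, and call $y$ *ready* if $F_{xy}\le8\theta q_y$ for all $x\in A$. Correcting a ready site changes entries of $G_{AA}$ by at most $8\theta$ and rows by at most $C\sqrt\theta$. It changes $sG_{AA}$ by at most $C$ in Hilbert–Schmidt norm.

We make a closed site $y$ ready by *rounds*. Let $q^\circ$ be the value of $q_y$ at the start of a round. Follow $\psi=G_y/\sqrt{q^\circ}$ and $\Phi=q_y/q^\circ=\sum\Gamma_x|\psi_x|^2$. While some active $k$ has $|\psi_k|^2>4\theta$, close it. Break off if $\Phi>L$, or after $\lceil L/s\theta\rceil$ closings. By Lemma 1, all sites closed lie within distance $R$ of $y$.

**Lemma 3.** *Suppose a round is interrupted at a stopping time, before which the rough bounds and (19) hold. With probability at least $c$, it is either interrupted or ends with $y$ ready.*

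*Proof.* For a closing at $k$ put $\pi=s|\psi_k|^2$, so that $4s\theta\le\pi\le C\Phi$. The change of $\psi$ is $-w\psi_kG_k$. Consider
$$\Psi=\sum_x\Gamma_x\big(|\psi_x|-\sqrt\theta\big)_+^2,$$
which starts at a value at most $1$. Removing $k$ from the sum lowers $\Psi$ by at least $c\pi$.

The function $(|\cdot|-\sqrt\theta)_+^2$ has a 2-Lipschitz gradient. By (19), the first-order change of the other terms has mean at most
$$Cs\kappa^{0.47}|\psi_k|\sqrt\Phi\le C\pi\kappa^{0.47}(L/\theta)^{1/2}.$$
The second-order change is supported on the set $S$ where $|\psi_x|$ or $C\sqrt\pi\,|G_{xk}|$ exceeds $\sqrt\theta/2$. Since $s|S|\le CL/\theta$, this change is at most $C\pi s\sum_{x\in S}F_{xk}\le C\pi(\kappa L/\theta)^{1/2}$.

Both errors are much smaller than $\pi$. So $\Psi$ has drift at most $-c\pi$, and $\mathbb E\sum\pi\le C$. The limit on closings is therefore reached with probability at most $C/L$.

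Next, $\Delta\Phi=-\operatorname{Im}(w\psi_k^2)$, and $|\operatorname{Im}\psi_k|\le C\sqrt\Phi$ because $\operatorname{Im}G\ge0$. By (19),
$$|\mathbb E\Delta\Phi|\le C\kappa^{0.47}\pi,\qquad|\Delta\Phi|^2\le C\Phi\pi .$$
Thus $(1+\Phi)\ln(1+\Phi)$ has drift at most $C\pi$. At the end of the round its mean is at most $C$, while $\mathbb E\Phi=1+O(\kappa^{0.47})$. It follows that $\mathbb P(\Phi\ge\frac12)\ge c$ and $\mathbb P(\Phi>L)\le2/L$. A round that ends regularly with $\Phi\ge\frac12$ leaves $y$ ready. ∎

The repair trial on $Q$ does nothing if $Q$ contains more than $\kappa^{-0.01}$ defects. Otherwise it takes these defects in turn. Each is closed if still active, made ready by at most $L^2$ rounds, and corrected.

The set $I_Q$ of sites closed lies in $Q$ and its neighbors. It satisfies $s|I_Q|\le\kappa^{-0.52}$, and so $|I_Q|\le s^{-3/2}$. A self-avoiding path inside a ball of radius $R$ thus loses at most $250s^{-3/2}$ active edges in this stage. So (H5) persists with $s^{-2}/2$. A tile has at least $s^{-6}$ sites, so summing over the stages gives $|A|\ge|\Lambda|/2$.

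Let $\Delta^Q$ be the change of $G$ on the currently active sites since the trial began. The trial fails if $L^2$ rounds do not suffice, or as soon as one of the following bounds is violated:
$$|\Delta^Q_{xy}|\le\kappa^{0.48},\qquad|\Delta^Q_x|_2\le\kappa^{0.11}\quad(x,y\in Q^+),\qquad s\|\Delta^Q\|_{\rm HS}\le\kappa^{-0.3}.\tag{20}$$
These bounds give $|\Delta_x^Q|_4\le C\kappa^{0.295}$. So up to a failure, the lag is at most $\kappa^{0.47}$ and $|G_x|_4^4\le1.01\kappa$.

*Probability of failure.* Evaluate $G_{xk}$ just before $k$ is closed. By (20), $s\sum_{k\in I_Q}|G_{xk}|^4\le C\kappa$ for $x\in Q^+$. Hölder's inequality gives
$$s\sum_{k\in I_Q}|G_{xk}|^2\le C\kappa^{0.24},\qquad s\sum_{k\in I_Q}|G_{xk}|\le C\kappa^{-0.14}.$$
Extend each increment by zero on the closed sites. Then (9) and (19) give the following bounds, up to constants.

| Quantity | Martingale | Drift | Corrections |
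|---|---|---|---|
| entry | $L\kappa^{1/2}$ | $\kappa^{0.71}$ | $\kappa^{0.49}$ |
| row | $L\kappa^{0.12}$ | $\kappa^{0.33}$ | $\kappa^{0.24}$ |
| Hilbert–Schmidt | $L\kappa^{-0.26}$ | $\kappa^{-0.05}$ | $\kappa^{-0.01}$ |

All are below the thresholds in (20). By Lemma 3, the rounds run out first with probability at most $\kappa^{-0.01}(1-c)^{L^2}$. The trial therefore fails with probability at most $e^{-L}$.

*Effect on (H3) and (H4).* Let $A'$ be the active set after all tiles have been visited. Extend the new $G'$ by zero from $A'\times A'$ to $A\times A$. Each row in $A'$ has changed by at most $C\kappa^{0.11}$, which controls (H3).

By the triangle inequality, $|\sqrt{D'}-\sqrt D|^2$ is at most the Dirichlet form with weights $\Gamma_x\Gamma_y|G'_{xy}-G_{xy}|^2$. Up to negligible terms, these weights are bounded by $C\sum_Q\omega^Q$. Inside $Q^+$, the weight $\omega^Q$ equals $s^2|\Delta^Q_{xy}|^2$ on $A'\times A'$, and $s^2F_{xy}$ on the edges touching $I_Q$.

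These weights satisfy the hypothesis of Lemma 2(b). Their row sums on $A'$ are at most $Cs\kappa^{0.22}$. Hence, whenever $f=h$ on $A\setminus A'$,
$$\big|\sqrt{D'(f)}-\sqrt{D(f)}\big|^2\le C\kappa^{0.22}\big[|f-h|_2^2+\mathcal E(h)\big].$$

Taking $f=h$ controls the upper bound in (H4). Given $f$ on $A'$, take instead the $h$ that minimizes the bracket on $A'$, and extend $f$ by $h$. The bracket then equals $U(f)\le CD(f)$. So $D'(f)\ge(1-C\kappa^{0.11})D(f)$, and $X'\le(1+C\kappa^{0.11})X$ on charges in $A'$.

Thus (H′) holds after the repair. This completes the proof of the Proposition. ∎

### B. Density of defects

The first attempts of all trials occur in a fixed order. By the Proposition, their failure indicators are dominated by independent ones with probabilities $e^{-L_n}$. We work with the latter.

Call the tiles of stage $n_i$ tiles of level $i\ge1$, and let $v_i\le e^{Cn_i}$ be their volume. Such a tile is *bad* in either of two cases:

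- a trial of some stage in $[n_{i-1},n_i]$ fails inside it or inside one of its 26 neighbors;
- $i\ge2$, and it contains more than $375K$ bad tiles of level $i-1$.

By induction, a tile that is not bad has no defect after the repair of stage $n_i$. Indeed, its earlier defects lie in bad tiles of level $i-1$. For large $K$ they number at most $375Kv_{i-1}\le e^{n_i/2000}\le\kappa_{n_i}^{-0.01}$, so all are corrected.

Badness depends only on the indicators in the surrounding block of $3^3$ tiles. Among $375K$ tiles there are $3K$ with disjoint blocks. The probability $p_i$ of badness therefore obeys
$$p_i\le54(n_i+1)\,v_i\,e^{-K^3n_i}+(v_i\,p_{i-1})^{3K},\qquad p_0=0 .$$
Induction gives $p_i\le e^{-K^2n_i}$.

A site is a defect at the end only if its tile of level $i_*$ is bad or a later trial nearby fails. This has probability at most
$$e^{-K^2m/2}+54(m+1)e^{-K^4m/2}=o(\eta)\qquad(i_*\to\infty).\tag{21}$$

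## VII. Existence of extended states

In the final state $a=V$ off the defects, and $|A|\ge|\Lambda|/2$. On $A$ we have $|\Sigma_x|\asymp\Gamma_x\asymp\eta$ and $\eta\|G_x\|^2\ge c$.

Let $H_\Lambda$ be the true Hamiltonian on the torus, and let $0<\epsilon<1$. Obtain $\tilde H$ from $H_\Lambda$ by moving the eigenvalues in $(E-\epsilon\eta,E+\epsilon\eta)$ to $E+\epsilon\eta$. Let $r$ be the number of these eigenvalues plus the number of defects.

Wegner's estimate [12] bounds the mean number of eigenvalues in an interval by its length times $|\Lambda|/W$. With (21) this gives
$$\mathbb E\,r\le\big(2\epsilon/W+o(1)\big)\,\eta\,|\Lambda| .$$

Put $\tilde G=(\tilde H-E-\Sigma)^{-1}$. It exists, since a null vector would vanish on $A$ and hence be a null vector of $\tilde H-E$. The matrix $(G-\tilde G)_{AA}$ has rank at most $r$, and by (4) its norm is at most $C/\eta$. So $\eta\|\tilde G_x\|^2\ge c$ for all but $Cr/\eta$ sites of $A$.

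The identity $\tilde G=(1+\tilde G\Sigma)(\tilde H-E)^{-1}$ gives
$$\eta\|\tilde G_x\|^2\le C\eta\,\langle x|(\tilde H-E)^{-2}|x\rangle\le C\epsilon^{-2}\operatorname{Im}\langle x|(H_\Lambda-E-i\eta)^{-1}|x\rangle .$$
Choose $\epsilon$ to be a small constant times $W$. Use translation invariance, and let $\Lambda$ grow at fixed $\eta$. We obtain
$$\mathbb P\big(\operatorname{Im}\langle0|(H-E-i\eta)^{-1}|0\rangle\ge cW^2\big)\ge\tfrac14 .\tag{22}$$
This holds for every $E\in J$, along a sequence $\eta\to0$ that does not depend on $E$.

For each realization and almost every $E$, the imaginary part converges to $\pi$ times the absolutely continuous density of the spectral measure of $|0\rangle$. Apply the reverse Fatou lemma and Fubini's theorem to (22). Every subinterval of $J$ then carries absolutely continuous spectrum with positive probability. The absolutely continuous spectrum is almost surely a fixed closed set [13], so it contains $J$. This proves the Theorem. ∎

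## VIII. Summary

For the model of Ref. [3] at strong anisotropy, we have proved $W_c\ge(\ln1/t)^{-b}$ for planes and $W_c\ge\sqrt t\,(\ln1/t)^{-b}$ for chains. Both bounds come from one small parameter, the return integral $W^2\int d\xi/\sum_jt_j^2\xi_j^2$.

For planes every positive power of $t$ is excluded as an asymptotic law, including the $t^{1/4}$ of Refs. [3,4]. For chains every exponent above $1/2$ is excluded, including $0.6$. The fitted powers can thus describe only a finite range of anisotropies. Our $t_0$ is extremely small, so there is no conflict with the numerical data themselves.

We have not optimized $b$, and we do not prove matching upper bounds of the predicted orders $|\ln t|^{-1/2}$ and $\sqrt t$. The method works inside the metallic phase. It gives no information on the critical exponent or on the level statistics at the transition.
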